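\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Flux-saturated chemotaxis in a ball:\\ Exact blow-up rate and a universal self-similar profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the singularities of radially symmetric solutions to the Neumann problem for
\[
\left\{\begin{array}{l}
\displaystyle u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)-\chi\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),\\[3mm]
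\tau v_t=\Delta v-\beta v+u-\mu,
\end{array}\right.
\]
in a ball in $\R^n$, where $n\ge2$ and $\chi>1$. In the parabolic-elliptic case $\tau=\beta=0$ of Bellomo and Winkler, {\em every} positive radial solution which blows up at the origin at a finite time $T$ is shown to satisfy
\[
u(x,t)=\frac{1+o(1)}{T-t}\,U\Big(\frac{|x|}{T-t}\Big)\qquad\mbox{as }(x,t)\to(0,T),\eqno(\star)
\]
with one explicit profile $U$ depending only on $n$ and $\chi$. In particular,
\[
(T-t)\,u(0,t)\to\big(\chi^{2/3}-1\big)^{-3/2}.
\]
The final singularity is of order $|x|^{-1}$, the signal gradient remains bounded, and no Dirac mass has formed at time $T$. All other blow-up points lie on finitely many spheres, each carrying a quantified amount of mass.

In the fully parabolic case the same holds whenever $r^{2-n}\int_{B_r}u\to0$ as $r\to0$, uniformly in time. For all $n\ge2$, $\chi>1$ and $\tau\ge0$, single-point blow-up according to $(\star)$ occurs for an open set of radial data which contains data of any prescribed mass.
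\end{abstract}

\section{Introduction}

\head{Chemotaxis at bounded speed.}
In the model of Bellomo, Bellouquid, Nieto and Soler \cite{BBNS}, cells diffuse according to the relativistic heat equation \cite{Brenier}, and their response to a signal gradient saturates. Its prototype is
\begin{equation}\label{0}
\left\{\begin{array}{ll}
\displaystyle u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)-\chi\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),&x\in\Omega,\ t>0,\\[4mm]
\tau v_t=\Delta v-\beta v+u-\mu,&x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad\tau v(x,0)=\tau v_0(x),&x\in\Omega,
\end{array}\right.
\end{equation}
where $\mu:=\frac1{|\Omega|}\int_\Omega u_0$. We take $\Omega=B_R(0)\subset\R^n$ with $n\ge2$, and either $\tau=\beta=0$, or $\tau>0$ and $\beta\ge0$. When $\beta>0$, adding a constant to $v$ removes $\mu$, so the usual equation $v_t=\Delta v-v+u$ is included. We assume that
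\begin{equation}\label{init}
u_0,v_0\in C^3(\bar\Omega)\mbox{ are radial},\qquad u_0>0\mbox{ in }\bar\Omega,\qquad\partial_\nu u_0=\partial_\nu v_0=0\mbox{ on }\partial\Omega.
\end{equation}

For $\tau=0$, Bellomo and Winkler \cite{BW1} proved that a solution can only cease to exist if $u$ becomes unbounded, and that this never happens if $\chi<1$. In \cite{BW2} they used subsolutions to show that for $\chi>1$ blow-up occurs at every mass level. Variants with power-type mobilities are considered in \cite{MOY,CMY}, and for $\tau>0$ and $\chi<1$ Zhigun \cite{Zhigun} constructed global entropy solutions. Thus bounded speeds do not prevent explosions. It is then natural to ask what kind of aggregate they produce. We know of no earlier result identifying the rate, the profile or the set of blow-up for (\ref{0}).

\head{Collapse vs.~self-similarity.}
For the classical parabolic-elliptic Keller-Segel system these questions have a long history. In the plane, radial solutions which blow up form a Dirac mass, at a rate which is not self-similar \cite{HV,CGMN,Miz,BC}. For $n\ge3$, radial blow-up of type I is asymptotically self-similar \cite{GMS}, and final profiles of order $|x|^{-2}$ were obtained for classes of decreasing solutions in \cite{SW}. The profile is not unique: there are infinitely many when $3\le n\le9$ (see \cite{NWZ} and the references there). Closest in form to our result is that of Chabi and Souplet \cite{CS}, who show that for classes of radially decreasing solutions the quotient of $u$ and {\em some} self-similar solution tends to $1$ as $(x,t)\to(0,T)$.

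For (\ref{0}) the picture turns out to be more rigid. There is a single profile, in every dimension, and no assumption of monotonicity or on the blow-up rate is needed.

\head{Main results.}
From now on let $\chi>1$, and put
\[
A(\xi):=\frac{\xi}{\sqrt{1+\xi^2}},\qquad F(\xi):=\chi A(\xi)-1,\qquad m_c:=\frac1{\sqrt{\chi^2-1}},
\]
so that $F(m_c)=0$, as well as
\[
\gamma_*:=(\chi^{2/3}-1)^{-1/2},\qquad\kappa:=(\chi^{2/3}-1)^{3/2},\qquad a:=n(\chi^{2/3}-1).
\]
By Lemma \ref{profile} below, the function
\begin{equation}\label{H}
H(\gamma):=\gamma^{\frac1{n-1}}\bigg\{\frac1a\,\gamma_*^{-\frac1{n-1}}-\frac1{n-1}\int_{\gamma_*}^\gamma\frac{d\xi}{\xi^{\frac n{n-1}}F(\xi)}\bigg\},\qquad\gamma\ge\gamma_*,
\end{equation}
decreases strictly from $\frac1a$ to $-\infty$. We denote its zero by $\gamma_\infty$ and define
\begin{equation}\label{U}
\Gamma(y):=\begin{cases}\dfrac y{n\kappa},&0\le y\le a,\\[2mm]H^{-1}(1/y),&y>a,\end{cases}
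\qquad\quad
U(y):=\begin{cases}\dfrac1\kappa,&0\le y\le a,\\[2mm]\dfrac{(n-1)\Gamma(y)}{y-F(\Gamma(y))},&y>a.\end{cases}
\end{equation}
Let $\tm$ be the maximal existence time of the classical solution of (\ref{0}). We call $x_0\in\bar\Omega$ a {\em blow-up point} if $u$ is unbounded in each neighborhood of $(x_0,\tm)$. Such points exist whenever $\tm<\infty$ (Corollary \ref{ext}).

\begin{theo}\label{T1}
Let $n\ge2$ and $\chi>1$, assume (\ref{init}), and suppose that $T:=\tm<\infty$. If $\tau>0$, suppose in addition that
\begin{equation}\label{mor}
\lim_{r\searrow0}\ \sup_{t\in(0,T)}\ r^{2-n}\int_{B_r(0)}u(x,t)\,dx=0.
\end{equation}
Then $\nabla v$ is bounded in $\Omega\times(0,T)$, and there are $r_0>0$ and $C>0$ such that
\begin{equation}\label{upper}
u(x,t)\le\frac C{|x|+T-t}\qquad\mbox{for all }|x|\le r_0\mbox{ and }t\in(0,T).
\end{equation}
If the origin is a blow-up point, then
\begin{equation}\label{law}
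u(x,t)=\frac{1+o(1)}{T-t}\,U\Big(\frac{|x|}{T-t}\Big)\qquad\mbox{as }(x,t)\to(0,T).
\end{equation}
In particular, $(T-t)u(0,t)\to(\chi^{2/3}-1)^{-3/2}$ as $t\nearrow T$.
\end{theo}

In (\ref{law}) there is no restriction on the ratio $|x|/(T-t)$. Condition (\ref{mor}) is necessary for (\ref{upper}), and for $n=2$ it merely says that no Dirac mass forms at the origin. Our second result describes the final state in the whole ball.

\begin{theo}\label{T2}
Under the assumptions of Theorem \ref{T1}, $u(\cdot,t)$ converges weakly-$\star$ as $t\nearrow T$ to a measure $u_T$ on $\bar\Omega$ which has no atoms. If the origin is a blow-up point, then near it $u_T$ has a density of the form
\[
(1+o(1))\,\frac{(n-1)\gamma_\infty}{|x|}\qquad\mbox{as }x\to0.
\]
The blow-up points different from the origin form a finite, possibly empty, union of spheres $\partial B_\rho(0)$, and each of these satisfies
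\begin{equation}\label{surf}
\frac{u_T(\partial B_\rho)}{|\partial B_\rho|}\ge2m_c\quad\mbox{if }\rho<R,\qquad\frac{u_T(\partial B_\rho)}{|\partial B_\rho|}\ge m_c\quad\mbox{if }\rho=R.
\end{equation}
\end{theo}

The number $m_c$, found in \cite{BW1,BW2} as a mass threshold in one dimension, thus reappears as a threshold for surface densities. Finally, the behavior (\ref{law}) does occur, and is stable under radial perturbations, also in the fully parabolic system. For $N\ge1$ we consider data such that in $\Omega$
\begin{equation}\label{DN}
u_0\ge\frac1N,\qquad\partial_ru_0\le Nu_0,\qquad|x|\,u_0\le N,\qquad\mbox{and, if $\tau>0$,}\quad|\Delta v_0+u_0|\le N.
\end{equation}
All data fulfilling (\ref{init}) satisfy (\ref{DN}) for some $N$.

\begin{theo}\label{T3}
Let $n\ge2$, $\chi>1$ and $N\ge1$. Then there exists $r_*\in(0,R)$ with the following property. If (\ref{init}) and (\ref{DN}) hold and
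\begin{equation}\label{conc}
\int_{B_r(0)}u_0\ge\Big(m_c+\frac1N\Big)|\partial B_r|\qquad\mbox{for some }r\in(0,r_*],
\end{equation}
then $\tm<\infty$, (\ref{mor}) holds, the origin is the only blow-up point, and $u$ obeys (\ref{law}). In particular, for each $m>0$ these conclusions hold throughout a $C^3$-neighborhood, within the class (\ref{init}), of some data with $\int_\Omega u_0=m$.
\end{theo}

We do not treat nonradial solutions or the rate of blow-up on spheres, and we leave open whether (\ref{mor}) can fail when $\tau>0$.

\head{Main ideas. Selection of the rate.}
Let $G(r,t)$ be the mass in $B_r$ divided by $|\partial B_r|$. Near the origin, $G$ is close to $-v_r$ (Section \ref{S3}). On the scale $|x|\sim T-t$ the diffusive flux formally becomes $u\nabla u/|\nabla u|$, as in the equation studied in \cite{ACMM}. A sphere enclosing a fixed mass then moves inward with speed at least $F(G)$, with equality where $u$ decreases steeply. In the latter case the reciprocal of the enclosed mean density decreases at the rate $F(G)/G$, and
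\[
\kappa=\max_{\gamma>0}\frac{F(\gamma)}\gamma .
\]
Theorem \ref{T1} says that the solution always selects this fastest rate of compression.

The first step in the proof is a one-sided gradient estimate valid up to the blow-up time (Lemma \ref{grad}). It makes {\em every} solution asymptotically decreasing near the origin. It is obtained from the maximum principle for an auxiliary function, in the tradition of \cite{FM,SW}. For $\tau>0$ it rests on an identity in which the third derivatives of $v$ cancel (Lemma \ref{ident}). The second step is to compare the mass function with that of the densities $qe^{-Lr}$, for large $L$. At a point of contact the diffusive flux is nearly saturated, and first-order differential inequalities result. These yield the bound (\ref{upper}) in Section \ref{S5}, and the constant $\kappa$ and the profile in Section \ref{S6}. Neither an energy nor an intersection number is used, which is why $\tau>0$ can be included.

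\section{Preliminaries}

\subsection{Local solvability}

We start from a standard existence statement. When $\tau=0$, $v$ is understood up to additive constants.

\begin{lem}\label{loc}
Assume (\ref{init}). Then (\ref{0}) has a unique maximal radial classical solution, with $0<u\in C^{2,1}(\bar\Omega\times[0,\tm))$. As functions of $r=|x|$ and $t$, $u$ and $v_r$ are smooth in $(0,R)\times(0,\tm)$. If $\tm<\infty$, then $u+\frac1u+|\nabla u|$ is unbounded.
\end{lem}
\proof
For $\tau=0$ see \cite[Lemma 2.1]{BW1}. For $\tau>0$, write the first equation as $u_t=a_{ij}(u,\nabla u)\partial_{ij}u+a_0(u,\nabla u,\nabla v,D^2v)$, with smooth coefficients and $(a_{ij})$ positive definite for $u>0$. Given a positive radial $\tilde u\in C^{1+\alpha,\frac{1+\alpha}2}$ with $\tilde u(\cdot,0)=u_0$, solve the linear problem for $v\in C^{2+\alpha,1+\frac\alpha2}$, and then the linear Neumann problem for $u$ with $\tilde u$ inserted in the coefficients. By Schauder estimates \cite{LSU}, this defines a contraction on a short time interval.

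If $\tm<\infty$ and $u+\frac1u+|\nabla u|$ is bounded, the first equation is uniformly parabolic. H\"older bounds up to $\tm$ then follow successively for $u$, $D^2v$, $\nabla u$ and $D^2u$ from \cite{LSU,Lieb}, and the solution can be continued. Interior smoothness follows by bootstrapping.
\qed

\subsection{Radial variables and mass shells}

As in \cite{JL,BW2} we use the accumulated mass. We write
\[
M:=\int_0^r\rho^{n-1}u(\rho,t)\,d\rho,\quad G:=\frac M{r^{n-1}},\quad g:=-v_r,\quad p:=\frac{u_r}u,\quad b:=\chi A(g),\quad S:=A(p)+b.
\]
Then $p=g=S=0$ for $r\in\{0,R\}$, and
\begin{equation}\label{mass}
u_t=r^{1-n}(r^{n-1}uS)_r,\qquad M_t=SM_r,\qquad G_t=uS,\qquad G_r+\frac{n-1}rG=u.
\end{equation}
The level curves $r=\rho(t)$ of $M$ will be called {\em shells}; see \cite{CCM} for such coordinates in the relativistic heat equation. They satisfy
\begin{equation}\label{shell}
\rho'=-S\le-F(g)\qquad\mbox{and}\qquad|\rho'|\le1+\chi.
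\end{equation}
Extending $M$ as a constant on either side of $[0,R]$, we therefore have
\begin{equation}\label{speed}
M\big(r-(1+\chi)|t-t'|,t'\big)\le M(r,t)\le M\big(r+(1+\chi)|t-t'|,t'\big).
\end{equation}
With $\cL\varphi:=(\varphi_r+\frac{n-1}r\varphi)_r$, differentiating the second equation in (\ref{0}) gives
\begin{equation}\label{geq}
\cL g=\tau g_t+\beta g+u_r.
\end{equation}
We also introduce
\begin{equation}\label{df}
d:=G-g\qquad\mbox{and}\qquad f:=u+\Delta v=d_r+\frac{n-1}rd=u-g_r-\frac{n-1}rg.
\end{equation}
If $\tau=0$, then $d=\frac{\mu r}n$ and $f=\mu$. In general, since $\cL G=u_r$,
\begin{equation}\label{deq}
\tau d_t=\cL d-\beta d+\tau uS+\beta G,\qquad d(0,t)=0,\quad d(R,t)=\frac{\mu R}n.
\end{equation}

\subsection{The profile}

Let us collect what we need about the functions in (\ref{H}) and (\ref{U}).

\begin{lem}\label{profile}
The function $\Phi(\gamma):=F(\gamma)/\gamma$ increases strictly on $(0,\gamma_*]$ and decreases strictly on $[\gamma_*,\infty)$, and $\Phi(\gamma_*)=F'(\gamma_*)=\kappa$ as well as $a=nF(\gamma_*)=n\kappa\gamma_*$. Moreover $H(\gamma)\to-\infty$ as $\gamma\to\infty$, and
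\begin{equation}\label{Hode}
H'(\gamma)=\frac1{(n-1)\gamma}\Big(H(\gamma)-\frac1{F(\gamma)}\Big)<0.
\end{equation}
Finally, $\Gamma\in C^1([0,\infty))$, $\Gamma\le\frac y{n\kappa}$, $U=\Gamma'+\frac{n-1}y\Gamma$, $yU(y)\to(n-1)\gamma_\infty$ as $y\to\infty$, and
\begin{equation}\label{Gode}
\Gamma'=\frac{(n-1)\Gamma F(\Gamma)}{y\,(y-F(\Gamma))}\quad\mbox{for }y\ge a,\qquad\Gamma(a)=\gamma_*.
\end{equation}
\end{lem}
\proof
Since $A(\xi)-\xi A'(\xi)=A(\xi)^3$, we have $\gamma^2\Phi'(\gamma)=1-\chi A(\gamma)^3$. As $A(\gamma_*)=\chi^{-1/3}$, the first assertions follow. Next,
\[
H(\gamma)=\frac1{n\kappa\gamma}-\frac{\gamma^{\frac1{n-1}}}{n-1}\int_{\gamma_*}^\gamma\xi^{-\frac n{n-1}}\Big(\frac1{F(\xi)}-\frac1{\kappa\xi}\Big)d\xi,
\]
where the integrand is positive. Hence $H\to-\infty$ and $H(\gamma)\le\frac1{n\kappa\gamma}<\frac1{F(\gamma)}$. The remaining claims result from differentiating (\ref{H}) and the identity $H(\Gamma(y))=\frac1y$.
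\qed

\subsection{Standing assumptions}\label{standing}

Let $\eps:=\frac1{4\chi}$. We call $\omega\in C^0([0,\infty))\cap C^2((0,\infty))$ {\em admissible} if it is concave and nondecreasing, with $\omega(0)=0$, and with $\omega>0$ and $r\omega'\le\eps\omega$ for $r>0$. Then $r^{-\eps}\omega(r)$ is nonincreasing. Any bounded function on $(0,R]$ which tends to $0$ as $r\to0$ has an admissible majorant, namely $\varpi(r^\eps)$ with a suitable smooth concave modulus of continuity $\varpi$.

In what follows we assume that (\ref{init}) and (\ref{DN}) hold, that $0<T\le\min\{\tm,N\}$, that $\omega$ is admissible, and that
\begin{equation}\label{om}
\mbox{if $\tau>0$, then}\quad rG(r,t)\le\omega(r)\quad\mbox{in }(0,R]\times[0,T).
\end{equation}
In the situation of Theorem \ref{T1} this can be arranged with $T=\tm$. All estimates refer to $t\in[0,T)$. Up to and including Lemma \ref{bdd}, and unless stated otherwise, the positive constants $c$ and $C$ depend only on $n,\chi,\tau,\beta,R,N$ and $\omega$. Note that $c\le\mu\le C$, that $G(\cdot,0)\le N$, and that $\omega(r)\ge cr^\eps$ on $(0,R]$.

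\section{Comparing $v_r$ with the enclosed mass}\label{S3}

Both lemmas of this section are trivial for $\tau=0$, so let $\tau>0$. We first bound $d$ in terms of the mass distribution at the same instant.

\begin{lem}\label{lag}
We have $\displaystyle|d(r,t)|\le Cr\Big(1+\int_r^R\frac{G(\rho,t)}\rho\,d\rho\Big)$ for all $r\in(0,R]$.
\end{lem}
\proof
Let
\[
h_1:=\int_0^R\frac{M_\rho\,d\rho}{\max\{r,\rho\}^{n-1}},\qquad h_2:=\int_0^R\frac{M_\rho\,d\rho}{(r^2+\rho^2)^{\frac{n-1}2}},\qquad h_3:=\int_0^R\frac{M_\rho\,d\rho}{(r^2+\rho^2)^{\frac{n+1}2}}.
\]
Then $h_2\le h_1=\frac{\mu R}n+(n-1)\int_r^R\frac G\rho\,d\rho$. Using $\cL(rh)=r(h_{rr}+\frac{n+1}rh_r)$, we compute
\[
-\cL(rh_1)=(n-1)\Big(u+\frac Gr\Big)\qquad\mbox{and}\qquad-\cL(rh_2)\ge(n-1)rh_3.
\]
Since $|M_t|\le(1+\chi)M_\rho$ and $M_t$ vanishes at both endpoints, an integration by parts and Young's inequality show that for some $\lambda>0$,
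\[
\tau|(h_1+h_2)_t|\le C\int_0^R(r^2+\rho^2)^{-\frac n2}M_\rho\,d\rho\le h_3+\tau\lambda h_2.
\]
For large $K$, the function $\bar d:=Ke^{\lambda t}r(h_1+h_2)$ thus satisfies
\[
\tau\bar d_t-\cL\bar d+\beta\bar d\ge K\Big(u+\frac Gr\Big)\ge|\tau uS+\beta G|.
\]
As $|d(r,0)|\le Nr$ by (\ref{DN}) and (\ref{df}), we can also achieve that $\bar d\ge|d|$ on the parabolic boundary. The zero-order coefficient of $\cL$ is negative, so the maximum principle for (\ref{deq}) yields $|d|\le\bar d$.
\qed

We next estimate $d_r$. No bound for $u$ is available, and we use instead that mass travels along Lipschitz curves.

\begin{lem}\label{lag2}
We have
\begin{equation}\label{fd}
|d|\le C\omega(r)\qquad\mbox{and}\qquad|d_r|+|f|\le C\frac{\omega(r)}r\qquad\mbox{for all }r\in(0,R).
\end{equation}
If $u$ is bounded, then (\ref{fd}) holds with $r$ in place of $\omega(r)$, and with $C$ depending also on $\sup u$.
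\end{lem}
\proof
The first inequality follows from Lemma \ref{lag}, (\ref{om}) and the fact that $\omega(\rho)\le(\rho/r)^\eps\omega(r)$ for $\rho\ge r$. Let $k:=\frac{n-1}2$ and $z:=r^k(d-\frac{\mu r}n)$. Then $|z|\le Cr^k\omega$ and $z(R,t)=0$, and by (\ref{deq}),
\[
\tau z_t=z_{rr}+\tau r^kuS+E,\qquad|E|=\Big|\beta r^kg-\frac{n^2-1}{4r^2}z\Big|\le Cr^{k-2}\omega.
\]
Fix $r_1\in(0,R)$ and a cut-off function $\zeta$ supported in $(\frac{r_1}2,2r_1)$, with $\zeta=1$ on $(\frac{3r_1}4,\frac{5r_1}4)$ and $r_1|\zeta'|+r_1^2|\zeta''|\le C$. On $(-\infty,R)$ we have
\[
\tau(\zeta z)_t-(\zeta z)_{rr}=(\zeta E+\zeta''z)-2(\zeta'z)_r+\tau\zeta r^kuS.
\]
We represent $z_r(r_1,t)$ by Duhamel's formula with the Dirichlet kernel $P(r-\rho,\sigma)-P(2R-r-\rho,\sigma)$, where $P(x,\sigma):=(\frac\tau{4\pi\sigma})^{1/2}e^{-\tau x^2/4\sigma}$. Here
\[
\int_0^\infty|P_x(x,\sigma)|\,d\sigma\le C,\qquad\int_0^\infty|P_{xx}(x,\sigma)|\,d\sigma\le\frac C{|x|},\qquad|P_{xx}|\le C\sigma^{-3/2}.
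\]
The initial value contributes at most $\|(\zeta z)_r(\cdot,0)\|_{L^\infty}\le Cr_1^k$. The first source term contributes at most $Cr_1^{k-1}\omega(r_1)$. So does the second, after an integration by parts, because $2R-r_1-\rho\ge|r_1-\rho|\ge\frac{r_1}4$ wherever $\zeta'(\rho)\ne0$ and $\rho\le R$.

In the third term we substitute $m=M(\rho,t-\sigma)$, so that $\rho^ku\,d\rho=\rho^{-k}dm$. Only values $m\le\sup_{t'}M(\min\{2r_1,R\},t')\le Cr_1^{n-2}\omega(r_1)$ occur. For fixed $m$, the spatial argument $x(\sigma)$ of either kernel has Lipschitz constant $1+\chi$ by (\ref{shell}), and hence
\[
\int_0^t|P_x(x(\sigma),\sigma)|\,d\sigma\le\int_0^t|P_x(x(0),\sigma)|\,d\sigma+C\int_0^t\sigma^{-1/2}d\sigma\le C.
\]
This term is thus at most $Cr_1^{n-2-k}\omega(r_1)=Cr_1^{k-1}\omega(r_1)$, and (\ref{fd}) follows. If $u$ is bounded, then $G\le Cr$, so that $|d|\le Cr$ by Lemma \ref{lag}, and the same argument applies with $r$ in place of $\omega$.
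\qed

\section{A one-sided estimate for $u_r$}\label{S4}

Let $D:=\partial_t-S\partial_r$ denote differentiation along shells. By (\ref{mass}),
\begin{equation}\label{Dw}
D\ln u=A'(p)p_r+b_r+\frac{n-1}rS\qquad\mbox{and}\qquad Dp=\cL S+pS_r.
\end{equation}
The first of these identities keeps $u$ away from zero.

\begin{lem}\label{low}
We have $u\ge c$ in $\bar\Omega\times[0,T)$.
\end{lem}
\proof
Let $\psi(r):=r-r^2/R$. Since $\psi'(0)>0>\psi'(R)$, the function $\ln u(\cdot,t)-\psi$ attains its minimum only in $(0,R)$. There $p=\psi'$ and $p_r\ge-2/R$. By (\ref{df}) and (\ref{fd}),
\[
b_r+\frac{n-1}rb=\chi A'(g)(u-f)+\chi\frac{n-1}rA(g)^3\ge-C\frac{\omega(r)}r,
\]
because $g\ge-|d|$. At a minimum point we thus have $(\ln u)_t\ge\frac1r\{(n-1)A(\psi')-C\omega\}-C$. This is bounded from below, since the expression in braces is positive for small $r$.
\qed

For $\tau>0$, the equation for $p$ contains $g_t$, which we do not control. The following change of unknown removes it.

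\begin{lem}\label{ident}
The function $Q:=p-\tau S$ satisfies
\begin{equation}\label{Q}
DQ=A'(p)(\cL Q+pQ_r)+A''(p)p_r^2-\frac{n-1}{r^2}A(p)^3+(p+\tau S)b_r+B,
\end{equation}
where $B:=\chi A'(g)(up+\beta g)+\chi A''(g)g_r^2-\chi\frac{n-1}{r^2}A(g)^3$.
\end{lem}
\proof
For smooth $\varphi$ we have $\cL(A(\varphi))=A'(\varphi)\cL\varphi+A''(\varphi)\varphi_r^2-\frac{n-1}{r^2}A(\varphi)^3$. In particular, $\cL b=\tau b_t+B$ by (\ref{geq}). With (\ref{Dw}) this gives
\begin{align*}
DQ&=(1-\tau A'(p))(\cL S+pS_r)-(\cL b-B)+\tau Sb_r\\
&=\cL(A(p))-\tau A'(p)\cL S+p\,(1-\tau A'(p))S_r+\tau Sb_r+B.
\end{align*}
It remains to expand $\cL(A(p))$ and to note that $(1-\tau A'(p))S_r=A'(p)Q_r+b_r$.
\qed

We now come to the main a priori estimate. When $u\sim1/r$ it gives $p\le o(1/r)$, which is better than the scaling suggests.

\begin{lem}\label{grad}
We have
\begin{equation}\label{one}
\frac{u_r}u\le C\big(1+r\omega(r)u^2\big)\qquad\mbox{in }(0,R)\times[0,T).
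\end{equation}
Consequently, whenever $0\le\rho\le r\le R$,
\begin{equation}\label{inv}
\frac1{u(\rho,t)^2}\le e^{Cr}\Big(\frac1{u(r,t)^2}+C(r-\rho)\,r\omega(r)\Big).
\end{equation}
\end{lem}
\proof
Let $Z:=K_2e^{\lambda t}r\omega(r)u^2$. We claim that $Q<K_1+Z$ if $K_1>N+2+2\tau(1+\chi)$, $K_2$ and $\lambda$ are chosen large, in this order. This holds for $t=0$ and for $r\in\{0,R\}$. If it fails, then at a first point of contact
\[
Q=K_1+Z,\qquad Q_r=Z_r,\qquad Q_{rr}\le Z_{rr},\qquad DQ\ge DZ,\qquad p\ge\tfrac12Q\ge1.
\]
Write $k:=1+r\omega'/\omega\in[1,1+\eps]$. Since $\ln(r\omega)$ is concave,
\[
Z_r=Z\Big(\frac kr+2p\Big)\qquad\mbox{and}\qquad Z_{rr}\le Z\Big\{\Big(\frac kr+2p\Big)^2+2p_r\Big\}.
\]
Thus $\cL Q+pQ_r\le Z\{2p_r+C_0(p^2+r^{-2})\}$ with $C_0=C_0(n)$. By (\ref{Dw}),
\[
DZ=Z\Big\{\lambda+2A'(p)p_r+2b_r+(2n-2-k)\frac Sr\Big\}.
\]
We insert this into (\ref{Q}), where the terms $2ZA'(p)p_r$ cancel. We have $A''(p)\le0$, $A(p)^3>\frac13$, $A'(p)p^2\le1$ and $A'(p)Z\le2p^{-2}\le8K_1^{-2}$. Fixing $K_1$ such that also $K_1^2\ge48C_0$, we obtain
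\begin{equation}\label{g1}
Z\Big\{\lambda-C_0+2b_r+(2n-2-k)\frac Sr\Big\}+\frac1{6r^2}\le(p+\tau S)b_r+B.
\end{equation}
By (\ref{df}) and (\ref{fd}),
\[
\chi A'(g)u=b_r+\chi A'(g)\Big(\frac{n-1}rg+f\Big)\qquad\mbox{and}\qquad|b_r|\le C\Big(u+\frac1r\Big).
\]
As $p=Z+K_1+\tau S$, it follows that
\[
(p+\tau S)b_r+\chi A'(g)up\le Z\Big\{2b_r+\frac{(n-1)\chi gA'(g)+C\omega}r\Big\}+C\Big(u+\frac1r\Big).
\]
The last two summands of $B$ are nonpositive if $g\ge0$. If $g<0$, then $|g|\le C\omega$ and $|g_r|\le u+\frac Cr$, so they are at most $C\omega(u^2+r^{-2})$. Since $\omega\ge cr^\eps$, the latter bound also holds for $u+\frac1r$ and for $\beta\chi gA'(g)$. Hence (\ref{g1}) yields
\begin{equation}\label{g2}
Z\Big\{\lambda-C_0+\frac{J-C\omega}r\Big\}+\frac1{6r^2}\le C\omega\Big(u^2+\frac1{r^2}\Big),\qquad J:=(2n-2-k)S-(n-1)\chi gA'(g).
\end{equation}
If $g\ge0$, then $\chi gA'(g)\le b<\chi$, and therefore
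\[
J\ge(2n-2-k)A(p)+(n-1-k)b\ge\frac{1-\eps}{\sqrt2}-\eps\chi\ge\frac14.
\]
If $g<0$, then $J\ge\frac14-C\omega$. On the right of (\ref{g2}), the term $C\omega r^{-2}$ is at most $\frac1{6r^2}$ for small $r$, and at most $C\omega u^2$ for all other $r$ by Lemma \ref{low}. Since $\omega u^2\le\frac Z{K_2r}$, we arrive at
\[
\lambda-C_0+\frac1r\Big\{\frac14-C\omega(r)-\frac C{K_2}\Big\}\le0,
\]
with $C$ independent of $K_2$ and $\lambda$. This is impossible if $K_2=8C$ and $\lambda$ is large, which proves (\ref{one}). Finally, (\ref{one}) says that $(e^{2Cr}u^{-2})_r\ge-2Ce^{2Cr}r\omega$, and an integration gives (\ref{inv}).
\qed

As a by-product, the extensibility criterion of \cite[Theorem 1.1]{BW1} carries over to $\tau>0$.

\begin{cor}\label{ext}
Assume only (\ref{init}). If $\tm<\infty$, then $u$ is unbounded.
\end{cor}
\proof
Otherwise the standing assumptions hold with $T=\tm$, some $N$ and a multiple $\omega$ of $r^\eps$. By Lemmas \ref{low} and \ref{grad}, $\frac1u$ and $p$ are bounded from above. By the last part of Lemma \ref{lag2}, $\frac gr$ and $g_r$ are bounded. If $e^{-\lambda t}Q$ reaches a large negative level for the first time, then at this point $p<0$, $Q_r=0$ and $\cL Q\ge0$. Hence (\ref{Q}) gives $\lambda Q\ge DQ\ge-C(1+|Q|)$, which is false for large $\lambda$. So $p$ is bounded, contrary to Lemma \ref{loc}.
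\qed

\section{Upper bounds for $u$ near the origin}\label{S5}

\subsection{A bound in space}

A shell on which $G$ exceeds $m_c$ falls toward the origin, but cannot arrive there before time $T$.

\begin{lem}\label{fall}
There is $c_1=c_1(\chi)>0$ such that if $\delta\in(0,1]$ and
\[
G(r,t)\ge m_c+\delta+\sup_{(0,r]\times[0,T)}|d|,
\]
then $T-t\le c_1r\delta^{-1/2}$.
\end{lem}
\proof
On the shell $\rho$ through $(r,t)$ we have $G=G(r,t)(r/\rho)^{n-1}$. As long as $\rho\le r$, this implies $g\ge m_c+\delta+m_c(1-\frac\rho r)$, and so $\rho'\le-c(\delta+1-\frac\rho r)$ by (\ref{shell}), with $c=c(\chi)$. Thus $\rho$ decreases on $[t,T)$. Since it remains positive, $c(T-t)\le r\ln(1+\frac1\delta)\le r\delta^{-1/2}$.
\qed

In combination with (\ref{inv}), this already excludes Dirac masses.

\begin{lem}\label{bdd}
We have $G\le C$ in $(0,R]\times[0,T)$. Moreover, there is $r_0\in(0,R)$, depending on the same quantities as $C$, such that for $0<\rho\le r\le r_0$,
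\begin{equation}\label{AM}
u(r,t)\le\frac Cr,\qquad u(r,t)\le(1+C\omega(r))\,u(\rho,t),\qquad\frac{G(r,t)}r\le(1+C\omega(r))\frac{G(\rho,t)}\rho.
\end{equation}
\end{lem}
\proof
Write $s:=T-t$. By (\ref{fd}) and Lemma \ref{fall} with $\delta=1$, there is $c_2\in(0,1)$ with $c_2N<R$ such that
\begin{equation}\label{cone}
G(r,t)\le m_c+2\qquad\mbox{whenever }r\le c_2s.
\end{equation}
Since $nG/r$ is the mean of $u$ over $B_r$, some $\rho\le c_2s$ satisfies $u(\rho,t)\le C/s$. As $\omega(0)=0$, (\ref{inv}) provides $s_0\in(0,\frac R{2+\chi})$ such that $u(r,t)\le C/s$ if $s\le s_0$ and $c_2s\le r\le(2+\chi)s$. Hence
\begin{equation}\label{cone2}
G(r,t)\le C\qquad\mbox{if $s\le s_0$ and }r\le(2+\chi)s.
\end{equation}
Now let $r\le c_2s_0$. If $r\le s$, then (\ref{cone}) or (\ref{cone2}) applies. If $r>s$, we put $t':=\max\{T-r,0\}$ and use (\ref{speed}) to get $M(r,t)\le M((2+\chi)r,t')\le Cr^{n-1}$, by (\ref{cone2}) or (\ref{DN}). For $r\ge c_2s_0$, the bound for $G$ follows from mass conservation.

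For each $r$ there is now $\rho\le r$ with $u(\rho,t)\le C/r$. By (\ref{inv}), $ru(r,t)\le C$ for small $r$. Inserting this into (\ref{inv}) gives the second inequality in (\ref{AM}), and the third follows from $G(r,t)/r=\int_0^1\xi^{n-1}u(\xi r,t)\,d\xi$.
\qed

\subsection{A bound in time}

From here on, constants may depend on the solution, and $s$ always stands for $T-t$. For $L\ge1$ let
\[
I_L(r):=\int_0^r\rho^{n-1}e^{-L\rho}d\rho,\qquad
\Psi_L(r,t):=\frac{I_L(r)}{M(r,t)}=\frac{\int_0^1\xi^{n-1}e^{-L\xi r}d\xi}{\int_0^1\xi^{n-1}u(\xi r,t)\,d\xi}.
\]
Then $\Psi_L\in C^1([0,R]\times[0,T))$, and
\begin{equation}\label{Psi}
\Psi_L(0,t)=\frac1{u(0,t)},\qquad\partial_r\Psi_L(0,t)<0,\qquad e^{-Lr}\frac r{nG}\le\Psi_L\le\frac r{nG}.
\end{equation}
The next lemma is our means of detecting saturation of the diffusive flux.

\begin{lem}\label{touch}
{\rm(i)} If $q>0$ and $M(\cdot,t)-qI_L$ has a local maximum at $r\in(0,R)$, then at this point $u=qe^{-Lr}$ and $S\le b-A(L)\le F(g)+L^{-2}$.

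{\rm(ii)} If $\Psi_L(\cdot,t)$ has a local minimum at $r\in(0,R)$, and $|d(r,t)|\le\frac1{5\chi}$, then at this point
\[
-\partial_t\Psi_L\le2\chi\big(F(g)_++L^{-2}\big)\qquad\mbox{and}\qquad-\partial_t\Psi_L\le\Phi(G)_++2\chi\big(\chi|d|+L^{-2}\big).
\]
\end{lem}
\proof
(i) The function $u-qe^{-Lr}$ vanishes at $r$ with nonpositive derivative, so $p\le-L$. Also $1-A(L)\le L^{-2}$.

(ii) Part (i) applies with $q=1/\Psi_L(r,t)$. By (\ref{mass}), $-\partial_t\Psi_L=e^{-Lr}S/G\le(b-A(L))_+/G$. If the right side is positive, then $g>\frac1{\sqrt2\chi}$ and hence $G\ge\frac1{2\chi}$. Both inequalities follow, since $F(g)\le F(G)+\chi|d|$.
\qed

We can now rule out blow-up of type II.

\begin{lem}\label{typeI}
For $r\le r_0$ we have $u+|G_r|+|G_t|\le\frac C{T-t}$.
\end{lem}
\proof
By (\ref{AM}) and (\ref{mass}) it suffices to estimate $u(0,t)$. Lemmas \ref{lag} and \ref{bdd} give $|d|\le Cr\ln\frac{eR}r$. Lemma \ref{fall} with $\delta=(2c_1r/s)^2$ therefore shows that
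\begin{equation}\label{near}
F(g)\le C\Big(\frac{r^2}{s^2}+r\ln\frac{eR}r\Big)\qquad\mbox{if }r\le\frac s{2c_1}.
\end{equation}
Let $\lambda>0$, $t_0\in(0,T)$ and $\eta\in(0,\frac1e)$ be such that $T-t_0\le\min\{\frac1e,\frac1{4\lambda}\}$, and set
\[
\varphi(t):=\eta^{1+\lambda(t-t_0)}\in[\eta^{5/4},\eta],\qquad L:=\eta^{-2/3},\qquad Y:=2n(m_c+2).
\]
We claim that for suitable parameters, $\Psi_L>\varphi s$ in the region where $t_0\le t<T$ and $0\le r\le Y\varphi s$. At $r=0$ this is the desired bound.

If $\eta$ is small, then in this region $e^{-Lr}>\frac12$ and $|d|\le\frac1{5\chi}$, and (\ref{cone}) and (\ref{near}) apply. The claim holds on $r=Y\varphi s$ by (\ref{Psi}) and (\ref{cone}). It holds at $t=t_0$ for small $\eta$, because there $\Psi_L\ge(2\max u(\cdot,t_0))^{-1}$. A first point of contact cannot have $r=0$, by (\ref{Psi}). At such a point $-(\varphi s)'\le-\partial_t\Psi_L$, so Lemma \ref{touch} and (\ref{near}) yield
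\[
\varphi+\lambda\varphi s\ln\frac1\eta\le C_*\Big(\varphi^2+\varphi s\ln\frac1\eta+\varphi s\ln\frac1s+\eta^{4/3}\Big),
\]
with $C_*$ independent of $\lambda$, $t_0$ and $\eta$. We take $\lambda:=C_*$, and then $t_0$ so close to $T$ that $C_*s\ln\frac1s\le\frac12$. It follows that $\frac12\le C_*(\eta+\eta^{1/12})$, which is false for small $\eta$.
\qed

\section{Convergence to the profile. Proof of Theorem \ref{T1}}\label{S6}

In this section $T=\tm$, and in Lemmas \ref{ode}--\ref{outer} the origin is assumed to be a blow-up point. By (\ref{AM}), this means that $\limsup_{t\nearrow T}u(0,t)=\infty$.

\subsection{Two tools}

The first is an elementary observation on real functions.

\begin{lem}\label{real}
If $h$ is bounded and locally Lipschitz on $(t_0,T)$, then there are points $t_j\to T$ of differentiability with $h(t_j)\to\liminf_{t\nearrow T}h(t)$ and $\limsup_j(T-t_j)h'(t_j)\le0$.
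\end{lem}
\proof
Otherwise there is $\eta>0$ such that, near $T$, $(T-t)h'\ge\eta$ almost everywhere on the set $\{h<\liminf h+\eta\}$. Since $\frac1{T-t}$ is not integrable, $h$ must reach the level $\liminf h+\eta$, and it cannot fall below it again. This is absurd.
\qed

The second transports lower bounds for $G$ along shells.

\begin{lem}\label{ode}
Suppose that $s_j:=T-t_j\to0$, $r_j/s_j\to y>0$ and $G(r_j,t_j)\to\gamma_0>0$. Let $x$ and $\gamma$ solve
\begin{equation}\label{xode}
x'=-F(\gamma),\qquad\gamma=\gamma_0\,(y/x)^{n-1},\qquad x(0)=y,
\end{equation}
on $[0,\sigma]$, where $\sigma<1$ and $x>0$. Then $\liminf_jG(x(\sigma)s_j,\,t_j+\sigma s_j)\ge\gamma(\sigma)$.
\end{lem}
\proof
Let $\rho_j$ be the shell through $(r_j,t_j)$. Put $x_j(\xi):=\rho_j(t_j+\xi s_j)/s_j$ and $m_j:=s_j^{1-n}M(r_j,t_j)$, so that $m_j\to\gamma_0y^{n-1}$. By (\ref{shell}) and (\ref{fd}), the $x_j$ are uniformly bounded, and $x_j'\le-F(m_jx_j^{1-n})+o(1)$ uniformly. ODE comparison gives $x_j(\sigma)\le x(\sigma)+o(1)$. As $0\le M_r\le Cr^{n-2}$ for $r\le r_0$, we obtain $s_j^{1-n}M(x(\sigma)s_j,t_j+\sigma s_j)\ge m_j-o(1)$.
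\qed

\subsection{The exact rate and the plateau}

Let $\Theta_L(t):=\min_{[0,R]}\Psi_L(\cdot,t)$. This function is locally Lipschitz, and wherever it is differentiable, $\Theta_L'=\partial_t\Psi_L$ at each minimizer $r$. By (\ref{Psi}) and the boundedness of $G$, minimizers satisfy $0<r\le Ce^{LR}\Theta_L$. Lemma \ref{touch} and (\ref{fd}) thus provide $\vartheta_L>0$ such that
\begin{equation}\label{Th}
-\Theta_L'(t)\le\Phi(G(r,t))_++\frac{4\chi}{L^2}\qquad\mbox{if }\Theta_L(t)<\vartheta_L
\end{equation}
and $r$ is a minimizer. This determines the rate.

\begin{lem}\label{rate}
As $t\nearrow T$, we have $s\,u(0,t)\to\frac1\kappa$. For each fixed $L$, moreover, $\Theta_L(t)/s\to\kappa$, and the minimizers satisfy $\frac r{nG(r,t)s}\to\kappa$.
\end{lem}
\proof
Write $\theta(t):=1/u(0,t)$. Then $\Theta_L\le\theta$ and $\liminf\theta=0$. Since $\Phi\le\kappa$, integrating (\ref{Th}) up to $T$ gives
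\[
\min\{\Theta_L(t),\vartheta_L\}\le(\kappa+4\chi L^{-2})\,s.
\]
So the minimizers tend to $0$. Letting $\rho\to0$ in (\ref{AM}) shows that
\begin{equation}\label{theta}
\theta(t)\le(1+C\omega(r))\frac r{nG(r,t)}\qquad\mbox{for all }r\le r_0.
\end{equation}
With (\ref{Psi}), this implies that the ratios of $\Theta_L$, $\theta$ and the value of $\frac r{nG}$ at a minimizer tend to $1$. As $L$ is arbitrary, $\limsup\theta/s\le\kappa$. By Lemma \ref{typeI}, $\ell:=\liminf\theta/s$ is positive, and it remains to prove that $\ell=\kappa$.

Suppose that $\ell<\kappa$. We apply Lemma \ref{real} to $h:=\Theta_L/s$, for which $sh'=\Theta_L'+h$. This gives times tending to $T$ along which $h\to\ell$ and $-\Theta_L'\ge\ell-o(1)$. Using (\ref{Th}), the boundedness of $G$ and a diagonal argument as $L\to\infty$, we find $(r_j,t_j)\to(0,T)$ and $\gamma_0>m_c$ with
\begin{equation}\label{seq}
G(r_j,t_j)\to\gamma_0,\qquad\frac{r_j}{T-t_j}\to y:=n\ell\gamma_0,\qquad\Phi(\gamma_0)\ge\ell.
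\end{equation}
We may assume that $\gamma_0\le\gamma_*$. Indeed, if $\gamma_0>\gamma_*$, let $r_j':=r_j\gamma_*/\gamma_0$. Then $\liminf G(r_j',t_j)\ge\gamma_*$ by (\ref{AM}), and $\limsup G(r_j',t_j)\le\gamma_*$ by (\ref{theta}) and the definition of $\ell$. So (\ref{seq}) holds for $r_j'$ and $\gamma_*$.

In (\ref{xode}), $\gamma$ is strictly increasing. Either $\gamma_0<\gamma_*$, where $\Phi$ increases strictly, or $\Phi(\gamma_0)=\kappa>\ell$. In both cases $\Phi(\gamma(\xi))>\ell$ for small $\xi>0$. Since $(\frac x{n\gamma})'=-\Phi(\gamma)$, Lemma \ref{ode} and (\ref{theta}) give, for small $\sigma>0$,
\[
\ell(1-\sigma)\le\liminf_j\frac{\theta(t_j+\sigma s_j)}{s_j}\le\frac{x(\sigma)}{n\gamma(\sigma)}=\ell-\int_0^\sigma\Phi(\gamma(\xi))\,d\xi<\ell(1-\sigma).
\]
This contradiction completes the proof.
\qed

The rate $\kappa$ can only be sustained where $G$ is close to $\gamma_*$. This locates the edge of the plateau.

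\begin{lem}\label{plateau}
For each $y\in(0,a]$ we have $G(ys,t)\to\frac y{n\kappa}$ as $t\nearrow T$. For each $y>0$ we have $\limsup_{t\nearrow T}G(ys,t)\le\frac y{n\kappa}$.
\end{lem}
\proof
The upper bound follows from (\ref{theta}) and Lemma \ref{rate}. By (\ref{AM}), it thus suffices to treat $y=a$. Let $\eta>0$ be small and $L:=\eta^{-1/2}$. By Lemma \ref{rate},
\[
\frac{\Theta_L(t)-\Theta_L(t+\eta s)}{\eta s}\to\kappa.
\]
For $t$ near $T$ there is hence $t'\in(t,t+\eta s)$ with $-\Theta_L'(t')\ge\kappa-\eta$. By (\ref{Th}), a minimizer $r'$ at time $t'$ satisfies $\Phi(G(r',t'))\ge\kappa-(1+4\chi)\eta$. So $|G(r',t')-\gamma_*|\le\delta(\eta)$, where $\delta(\eta)\to0$ as $\eta\to0$. Since $a=n\kappa\gamma_*$, Lemma \ref{rate} also gives $|r'-as|\le C(\delta(\eta)+\eta)s$ for $t$ near $T$. Lemma \ref{typeI} now implies that $|G(as,t)-\gamma_*|\le C(\delta(\eta)+\eta)$ for such $t$.
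\qed

\subsection{The outer part of the profile}

In the spirit of the relaxed limits of \cite{BP}, we introduce
\[
\bar G(y):=\limsup_{t\nearrow T}G(ys,t)\qquad\mbox{and}\qquad W(q):=\max_{y\ge0}\Big\{y^{n-1}\bar G(y)-\frac{qy^n}n\Big\},\quad q>0.
\]
By Lemmas \ref{bdd} and \ref{typeI}, the functions $y\mapsto G(ys,t)$ are uniformly bounded and uniformly Lipschitz for $y\le r_0/s$, so the maximum exists. By Lemma \ref{plateau}, $W(\frac1\kappa)=0$, and $W(q)>0$ for $q<\frac1\kappa$.

\begin{lem}\label{dual}
For each $q\in(0,\frac1\kappa)$, the maximum defining $W(q)$ is attained at some $y>0$ with
\begin{equation}\label{star}
q\big(y-F(\bar G(y))\big)\le(n-1)\bar G(y).
\end{equation}
\end{lem}
\proof
Fix $L$, and let $h(t):=s^{1-n}\max_{[0,R]}\{M(\cdot,t)-\frac qsI_L\}$. Since $M\le Cr^{n-1}$ and $I_L\ge e^{-LR}r^n/n$, the quotient $r/s$ is bounded for all maximizers $r$. It follows that $h$ is bounded, with $\limsup h=W(q)$. Lemma \ref{real}, applied to $-h$, gives $t_j\to T$ with $h(t_j)\to W(q)$ and $s_jh'(t_j)\ge-o(1)$.

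Along a subsequence, corresponding maximizers satisfy $r_j/s_j\to y$. By the uniform Lipschitz bound, $y$ is a maximizer for $W(q)$. Hence $y>0$ and $G(r_j,t_j)\to\bar G(y)$. At $(r_j,t_j)$ we have
\[
sh'=(n-1)h+(r/s)^{n-1}\,suS-qs^{-n}I_L,
\]
and $su=qe^{-Lr}$ and $S\le F(g)+L^{-2}$ by Lemma \ref{touch}. In the limit,
\[
0\le(n-1)W(q)+qy^{n-1}\big(F(\bar G)+L^{-2}\big)-\frac{qy^n}n=y^{n-1}\Big\{(n-1)\bar G-q\big(y-F(\bar G)-L^{-2}\big)\Big\}.
\]
The set of maximizers for $W(q)$ is a compact subset of $(0,\infty)$, so we may let $L\to\infty$.
\qed

Passing to a concave envelope turns (\ref{star}) into a differential inequality.

\begin{lem}\label{outer}
We have $G(ys,t)\to\Gamma(y)$ as $t\nearrow T$, locally uniformly for $y\ge0$.
\end{lem}
\proof
It suffices to prove pointwise convergence for $y>a$.

{\em Lower bound.} Consider (\ref{xode}) with $x(0)=a$ and $\gamma_0=\gamma_*$. By (\ref{Hode}), $(xH(\gamma))'=-1$, so that $xH(\gamma)=1-\sigma$. As $\gamma$ runs through $[\gamma_*,\infty)$, it reaches $\gamma_\infty$ exactly at $\sigma=1$. Hence $\gamma(\sigma)=\Gamma(\frac{x(\sigma)}{1-\sigma})$ on $[0,1)$, and $\frac{x(\sigma)}{1-\sigma}$ takes every value in $[a,\infty)$. By Lemma \ref{plateau}, Lemma \ref{ode} applies to any $t_j\to T$ with $r_j=as_j$. It yields $\liminf_{t\nearrow T}G(ys,t)\ge\Gamma(y)$ for all $y\ge a$.

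{\em Upper bound.} Define
\[
\hat M(y):=\inf_{0<q\le1/\kappa}\Big\{W(q)+\frac{qy^n}n\Big\}\qquad\mbox{and}\qquad\hat G:=y^{1-n}\hat M.
\]
As a function of the variable $y^n/n$, $\hat M$ is concave and vanishes at $0$, and its slopes lie in $[0,\frac1\kappa]$. On $[a,\infty)$ we have $\gamma_*\le\Gamma\le\bar G\le\hat G\le\frac y{n\kappa}$, and in particular $\hat G(a)=\gamma_*$. Let $y_1>a$ be a point of differentiability, with slope $q=\hat G'(y_1)+\frac{n-1}{y_1}\hat G(y_1)$. We claim that
\[
E(y):=q\big(y-F(\hat G(y))\big)-(n-1)\hat G(y)\qquad\mbox{satisfies}\qquad E(y_1)\le0.
\]
This is clear if $q=0$. Otherwise take $q_k\nearrow q$ with $q_k<q$, and let $\tilde y_k$ be the points given by Lemma \ref{dual}. At $\tilde y_k$ we have $\hat G=\bar G$, and $q_k$ is a supporting slope of $\hat M$. By concavity, $\tilde y_k\ge y_1$. The $\tilde y_k$ are bounded, and at a limit point $y_2\ge y_1$ we have $E(y_2)\le0$, with $q$ a supporting slope. So $\hat M$ has constant slope $q$ on $[y_1,y_2]$. There $\hat G\ge\frac{qy}n$ by concavity, whence $\hat G'=q-\frac{n-1}y\hat G\le\frac qn$. Moreover $0<qF'(\hat G)\le\frac1\kappa F'(\gamma_*)=1$. Therefore
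\[
E'=q-\big(qF'(\hat G)+n-1\big)\hat G'\ge0\qquad\mbox{on }(y_1,y_2),
\]
and the claim follows.

Since $y-F(\hat G)\ge y-\kappa\hat G\ge\frac{n-1}ny$, the claim can be rewritten as
\[
\hat G'\le\frac{(n-1)\hat GF(\hat G)}{y\,(y-F(\hat G))}\qquad\mbox{a.e. in }(a,\infty).
\]
As $\hat G$ is locally Lipschitz, comparison with (\ref{Gode}) gives $\bar G\le\hat G\le\Gamma$.
\qed

\proofof{T1}
The function $g=G-d$ is bounded by Lemmas \ref{lag2} and \ref{bdd}, and (\ref{upper}) follows from Lemmas \ref{bdd} and \ref{typeI}. Let the origin be a blow-up point. It suffices to prove (\ref{law}) along sequences $(r_j,t_j)\to(0,T)$ for which $r_j/s_j\to y\in[0,\infty]$.

First let $y>0$. With $\Gamma(\infty):=\gamma_\infty$, we claim that
\begin{equation}\label{Gk}
G(kr_j,t_j)\to\Gamma(ky)\qquad\mbox{for each }k>0.
\end{equation}
For finite $y$ this is Lemma \ref{outer}. For $y=\infty$ we may take $k=1$. Using (\ref{speed}) with $t'=T-r_j/Y$, $Y>1+\chi$, and then Lemma \ref{outer}, we see that all limit points of $G(r_j,t_j)$ lie between the two numbers
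\[
\Big(1\pm\frac{1+\chi}Y\Big)^{n-1}\,\Gamma\big(Y\pm(1+\chi)\big).
\]
Both tend to $\gamma_\infty$ as $Y\to\infty$, which proves (\ref{Gk}).

The mean of $r_ju(\cdot,t_j)$ over the annulus between the radii $r_j$ and $kr_j$ equals
\[
\frac n{k^n-1}\Big\{k^{n-1}G(kr_j,t_j)-G(r_j,t_j)\Big\}.
\]
By (\ref{AM}), up to a factor $1+o(1)$ this is a lower bound for $r_ju(r_j,t_j)$ if $k>1$, and an upper bound if $k<1$. Letting $j\to\infty$ and then $k\to1$, we find that $r_ju(r_j,t_j)$ tends to $(n-1)\Gamma(y)+y\Gamma'(y)=yU(y)$ if $y<\infty$, and to $(n-1)\gamma_\infty$ if $y=\infty$. This is (\ref{law}).

If $y=0$, then by (\ref{AM}), $s_ju(r_j,t_j)$ lies between $(1-o(1))s_ju(as_j,t_j)$ and $(1+o(1))s_ju(0,t_j)$. Both tend to $\frac1\kappa$, by the previous case and Lemma \ref{rate}.
\qed

\section{Blow-up away from the origin. Proof of Theorem \ref{T2}}\label{S7}

We keep the assumptions of Theorem \ref{T1}. The following lemma localizes the testing procedure of \cite[Section 6]{BW1}. Because of (\ref{inv}), an $L^2$ bound suffices, and no iteration is needed.

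\begin{lem}\label{osc}
Let $\rho\in(0,R]$ and $\delta>0$. Suppose that $|b(r,t)-b_0(t)|\le1-\delta$ for all $(r,t)$ near $(\rho,T)$, where $b_0$ is bounded, and $b_0\equiv0$ if $\rho=R$. Then $\partial B_\rho$ contains no blow-up point.
\end{lem}
\proof
Let $0\le\zeta\le1$ be a smooth cut-off function, supported in a small neighborhood of $\rho$ in $(0,R]$ and equal to $1$ near $\rho$. By (\ref{mass}),
\[
\frac d{dt}\int_0^Rr^{n-1}u^2\zeta^2dr=-2\int_0^Rr^{n-1}u^2p\,S\zeta^2dr-4\int_0^Rr^{n-1}u^2S\zeta\zeta'dr.
\]
Since $pA(p)\ge|p|-1$, we have $p(S-b_0)\ge\delta|p|-1$ on the support of $\zeta$ for $t$ near $T$. The term containing $b_0$ can be integrated by parts without a boundary contribution. With $X(t):=\max(u\zeta)$ and mass conservation, we obtain
\[
\frac d{dt}\int_0^Rr^{n-1}u^2\zeta^2dr\le-c\int_0^R|(u^2\zeta^2)_r|\,dr+C\int_0^Ru^2\zeta\,dr\le-cX^2+CX\le C.
\]
For some $\eta>0$ and all $r$ near $\rho$, (\ref{inv}) now gives
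\[
C\ge\int_{r-\eta}^ru(\xi,t)^2d\xi\ge c\int_0^\eta\frac{d\xi}{u(r,t)^{-2}+\xi}=c\ln\big(1+\eta\,u(r,t)^2\big).
\]
\qed

\proofof{T2}
For $\varphi\in C^1(\bar\Omega)$ we have $|\frac d{dt}\int_\Omega u\varphi|\le C\|\nabla\varphi\|_{L^\infty}$, so the limit $u_T$ exists. It is radial, and absolutely continuous near $0$ by (\ref{upper}). Hence it has no atoms. Its behavior at the origin follows from (\ref{law}) and Lemma \ref{profile}.

Let $\rho\in(0,R]$ and $\sigma>u_T(\partial B_\rho)/|\partial B_\rho|$. Near $\rho$, the function $g_r-u$ is bounded by (\ref{df}), (\ref{fd}) and Lemma \ref{bdd}. The mass of a closed annulus is upper semicontinuous under weak-$\star$ convergence. Thus, for $t$ near $T$, the oscillation of $g(\cdot,t)$ over a small neighborhood of $\rho$ is at most $\sigma$. As $A'$ is even and decreasing on $(0,\infty)$, that of $b(\cdot,t)$ is at most $2\chi A(\frac\sigma2)$, which is less than $2$ if $\sigma<2m_c$. If $\rho=R$, then $g(R,t)=0$ gives $|b|\le\chi A(\sigma)$, which is less than $1$ if $\sigma<m_c$. Lemma \ref{osc} therefore implies (\ref{surf}) for each sphere of blow-up points. By (\ref{upper}) such spheres have radius at least $r_0$, and since the total mass is finite, there are only finitely many.
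\qed

\noindent{\bf Remark.} Let $\tau=0$.

(i) If $\chi(1+A(\frac{\mu R}n))<2$, that is, if $\chi<2$ and the mass is small, then {\em every} solution with $\tm<\infty$ blows up only at the origin and obeys (\ref{law}). Indeed, $-\frac{\mu R}n\le g\le\frac\mu n(R^nr^{1-n}-r)$, so Lemma \ref{osc} applies to each $\rho\in(0,R]$.

(ii) Spheres do occur if $\frac{\mu R}n>m_c$. Choose $u_0$ nondecreasing and so concentrated near $\partial\Omega$ that $g(r,0)<-m_c$ for some $r$. The shell starting at $r$ moves outward with speed at least $F(|g(r,0)|)$, so $\tm<\infty$. At a positive maximum of $M-\frac{\mu r^n}n$ we have $u=\mu$ and $p\le0$, hence $M_t\le\chi\mu(M-\frac{\mu r^n}n)$. Thus the inequality $G\le\frac{\mu r}n$ persists, and by Lemma \ref{plateau} the origin is not a blow-up point.

\section{Stable single-point blow-up. Proof of Theorem \ref{T3}}\label{S8}

Lemma \ref{bdd} improves on the hypothesis (\ref{om}), with constants that are uniform in the class (\ref{DN}). On short time intervals this hypothesis can therefore be verified by a continuity argument.

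\medskip
\proofof{T3}
Let $\omega(r):=2NR^{1-\eps}r^\eps$, so that $\omega(r)/r\ge2N$ on $(0,R]$. Let $C$ and $r_0$ be the constants from Lemma \ref{bdd} for this $\omega$. Choose $r_1\in(0,R)$ and then $T_1\in(0,1)$ such that
\[
C\le\frac34\cdot\frac{\omega(r)}r\quad\mbox{for }r\le r_1,\qquad\mbox{and}\qquad\Big(1+\frac{(1+\chi)T_1}{r_1}\Big)^{n-1}\le\frac32.
\]
Let $T\le\min\{\tm,T_1\}$ be maximal with the property that $G\le\omega/r$ on $(0,R]\times[0,T)$. Since $G(\cdot,0)\le N$, we have $T>0$, and the assumptions of Section \ref{standing} hold. On $[0,T)$ we even have $G\le\frac34\omega/r$. For $r\le r_1$ this follows from Lemma \ref{bdd}, and for $r\ge r_1$ from (\ref{speed}), which gives $G\le\frac32N$. By continuity of $G$ on $[0,R]\times[0,\tm)$, we conclude that $T=\min\{\tm,T_1\}$.

If $r_*$ is small, then $|d|\le\frac1{2N}$ for $r\le r_*$ by (\ref{fd}). Now (\ref{conc}) and Lemma \ref{fall} yield $T\le c_1\sqrt{2N}\,r_*$, which is less than $T_1$ for small $r_*$. Thus $\tm=T<\infty$, and (\ref{mor}) holds.

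By Lemma \ref{bdd} and Theorem \ref{T2}, a sphere of blow-up points would have radius $\rho\ge r_0$ and carry a mass of at least $m_c|\partial B_{r_0}|$. On the other hand, (\ref{speed}) and (\ref{DN}) show that
\[
u_T(\partial B_\rho)\le\int_{\{||x|-\rho|\le(1+\chi)T\}\cap\Omega}u_0\le2(1+\chi)N\,|\partial B_1|\,R^{n-2}\,T.
\]
These bounds are incompatible for small $r_*$. By Corollary \ref{ext}, the origin is hence the only blow-up point, and Theorem \ref{T1} gives (\ref{law}).

Finally, let $m>0$. Take a smooth nonincreasing $\psi$ on $[0,\infty)$, constant near $0$ and vanishing on $[1,\infty)$, with $\int_0^1\xi^{n-1}\psi\,d\xi=m_c+2$. For small $\delta>0$ put $u_0:=c_\delta+\frac1\delta\psi(\frac{|x|}\delta)$, with $c_\delta$ chosen such that $\int_\Omega u_0=m$. Then $c_\delta\to m/|\Omega|$ as $\delta\to0$. Let $v_0$ solve $-\Delta v_0=u_0-\mu$ with $\partial_\nu v_0=0$. These data satisfy (\ref{DN}) strictly, with some $N$ independent of $\delta$. If $\delta\le r_*$, they also satisfy (\ref{conc}) strictly at $r=\delta$. Both properties persist under small perturbations in $C^3$.
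\qed

\end{document}
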